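# A short proof of Krüger's averaging theorem for Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krüger proved that the Lyapunov exponent and the integrated density of states of a general Jacobi operator are averages of those of ergodic operators. We give a short, self-contained proof of the strongest form of this theorem, in which the exceptional energies form a set of capacity zero. The passage from complex to real energies rests on one inequality, which holds because the entries of a transfer matrix have only real zeros. The proof uses no Weyl functions, ergodic theorems, subharmonic functions or theorems of potential theory. The Thouless formula follows from the argument and is not assumed.

## 1. The theorem

Fix $C_0>1$. Let $\mathcal J$ be the set of operators
$$(Xu)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1}$$
on $\ell^2(\mathbb Z)$ with $C_0^{-1}\le a_n\le C_0$ and $-C_0\le b_n\le C_0$. It is a compact metrizable space under pointwise convergence of the coefficients, and $\|X\|\le R:=3C_0$. The translate $X^{(n)}$ has coefficients $(a_{\cdot+n},b_{\cdot+n})$, and $X_I$ is the restriction of $X$ to $\ell^2(I)$. Put
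$$
M_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\ a_n^2&0\end{pmatrix},\qquad
T_N(z,X)=M_{N-1}\cdots M_0,\qquad
L_N(z,X)=\frac1N\log\|T_N(z,X)\|.
$$
The choice of matrix norm does not affect limits as $N\to\infty$. We use the Hilbert–Schmidt norm. Each $L_N$ is continuous in $(z,X)$. Since $\det T_N=1$ and the norm is submultiplicative, $0\le L_N(z,X)\le C(z)$ for all $N$ and $X$.

Let $\beta$ be a shift-invariant probability measure on $\mathcal J$. The sequence $N\int L_N\,d\beta$ is subadditive, so by Fekete's lemma the *Lyapunov exponent* exists and satisfies
$$
\gamma_\beta(z):=\lim_{N\to\infty}\int L_N(z,X)\,d\beta(X)=\inf_{N\ge2}\int L_N(z,X)\,d\beta(X).\tag{1}
$$
The *density of states* and the *integrated density of states* are
$$
\nu_\beta(B)=\int\langle\delta_0,\chi_B(X)\delta_0\rangle\,d\beta(X),\qquad k_\beta(E)=\nu_\beta((-\infty,E)).
$$
Let $\mathcal E$ be the set of ergodic shift-invariant probability measures.

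A Borel set has *capacity zero* if none of its compact subsets carries a probability measure $\sigma$ of finite energy, that is, with
$$\iint\log\frac1{|x-y|}\,d\sigma(x)\,d\sigma(y)<\infty.$$
*Quasi-every* means outside a set of capacity zero.

**Theorem** (Krüger [6, Theorem 4.1 and the remark after it]). *Let $J\in\mathcal J$ and $N_j\to\infty$, and let $\alpha$ be a measure on $\mathcal E$ such that*
$$
\frac1{N_j}\sum_{n=0}^{N_j-1}\delta_{J^{(n)}}\longrightarrow\mu:=\int_{\mathcal E}\beta\,d\alpha(\beta)\tag{2}
$$
*in the weak-$*$ topology. Put*
$$\overline L(z)=\limsup_{j\to\infty}L_{N_j}(z,J),\qquad \gamma(z)=\int_{\mathcal E}\gamma_\beta(z)\,d\alpha(\beta).$$

**(a)** *For every $E\in\mathbb R$,*
$$\lim_{j\to\infty}\frac1{N_j}\operatorname{tr}\chi_{(-\infty,E)}\big(J_{[0,N_j-1]}\big)=\int_{\mathcal E}k_\beta(E)\,d\alpha(\beta).$$

**(b)** *For every $z\in\mathbb C\setminus\mathbb R$, we have $L_{N_j}(z,J)\to\gamma(z)$. In particular, $\overline L(z)=\gamma(z)$.*

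**(c)** *For every $E\in\mathbb R$, we have $\overline L(E)\le\gamma(E)$. Equality holds for Lebesgue almost every $E$, and even for quasi-every $E$.*

We have corrected two misprints in the definitions of [6]. The upper right entry of $M_n$ is printed there with a plus sign, and the shift is printed in the opposite direction. The proofs in [6] use the standard conventions given above.

## 2. Earlier proofs and what is new

Krüger's proof works with Weyl solutions and $m$-functions. It quotes the Ruelle–Oseledets theorem, the formula for $\gamma_\beta$ as an average of $\log|m_+|$, and a theorem of Craig and Simon [2] on submean functions. It also quotes the following two results.

**(T) The Thouless formula, including real energies** [1, 2, 11]. For all $z\in\mathbb C$,
$$\gamma_\beta(z)=\int\log|z-t|\,d\nu_\beta(t)-\int\log a_0\,d\beta.$$

**(U) The upper envelope theorem** [7; 10, Appendix A]. If probability measures $\nu_j$ on a fixed compact set converge weakly to $\nu$, then
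$$\limsup_j\int\log|z-t|\,d\nu_j(t)\le\int\log|z-t|\,d\nu(t)$$
for every $z$, with equality for quasi-every $z$.

In the ergodic case, the quasi-everywhere statement is due to Simon [10]. Goldsheid and Sodin [3] extended it to matrix potentials using convergence theorems for subharmonic functions. Wang, Zhang and Zhou [12, §4.2] obtain the growth of determinants for block Jacobi operators from (T) and (U). Poltoratski and Remling [9] treat Lyapunov exponents of general Jacobi matrices along subsequences, and Hur and Remling [4] treat invariant measures that need not be ergodic.

I know of no later paper that reproves Krüger's theorem. The shortest proof I can assemble from this literature handles non-real energies by the classical method of moments and determinants, and then applies (T) and (U). Those two citations contain the difficulty:

- The standard proof of (T) shows that both sides are subharmonic. It then uses the fact that subharmonic functions which agree almost everywhere agree everywhere.
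- The standard proof of (U) uses the principle of descent, and constructs test measures with continuous potentials from Lusin's theorem and the Evans–Vasilesco continuity principle.

**What is new** is the treatment of real energies. Both (T) and (U) are replaced by the elementary inequality (6) below, which compares $L_N(E,X)$ with $L_N(E+i\varepsilon,X)$ before any limit is taken. For example, it gives
$$\int_{\mathbb R}\big|L_N(E+i\varepsilon,X)-L_N(E,X)\big|\,dE\le4\pi\varepsilon$$
uniformly in $N$ and $X$. Part (c) then follows directly from part (b), as summarized here.

| Task on the real axis | Shortest earlier route | This paper |
|---|---|---|
| Identify $\gamma(E)$ | (T) | exchange two infima |
| $\overline L\le\gamma$ everywhere | (T) and (U) | left half of (6) |
| Equality almost everywhere | (T) and (U), or an $L^2$ argument as in [1] | integrate (6) |
| Equality quasi-everywhere | (T) and (U) | integrate (6) over a sublevel set |

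The remaining ingredients are classical, and we prove them in full. Steps 1 and 2 are the method of Thouless [11] and Avron–Simon [1], stated uniformly in $X$. The argument that $\nu_\mu$ has no atoms goes back to Pastur [8]. Applying Fatou's lemma with a test measure is also part of the usual proof of (U). The nearest-point device in Step 4 comes from the proofs of the continuity principle and of Ugaheri's maximum principle (see [5, 7]).

## 3. Proof of the theorem

The measure $\mu$ is a shift-invariant probability measure. The identity $\int F\,d\mu=\iint F\,d\beta\,d\alpha(\beta)$ holds for continuous $F$, and hence for bounded Borel $F$ by the monotone class theorem. Therefore $\int k_\beta\,d\alpha=k_\mu$. Bounded convergence in (1) gives
$$\gamma=\gamma_\mu\quad\text{on }\mathbb C.$$
The measure $\alpha$ plays no further role. From now on $N\ge2$.

### Step 1. Traces, and proof of (a)

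For $f\in C[-R,R]$ put $\hat f(X)=\langle\delta_0,f(X)\delta_0\rangle$. Let $I$ be any of the intervals $[0,N-1]$, $[1,N-1]$, $[0,N-2]$, $[1,N-2]$. We claim that $\hat f$ is continuous on $\mathcal J$ and that, as $N\to\infty$,
$$
\frac1N\operatorname{tr}f(X_I)=\frac1N\sum_{n=0}^{N-1}\hat f(X^{(n)})+o(1)\qquad\text{uniformly in }X\in\mathcal J.\tag{3}
$$

Suppose first that $f(t)=t^m$. Since $X$ is tridiagonal, $\hat f(X^{(n)})=\langle\delta_n,X^m\delta_n\rangle$ is a polynomial in finitely many coefficients, and it equals $\langle\delta_n,(X_I)^m\delta_n\rangle$ whenever $[n-m,n+m]\subset I$. This leaves at most $2m+2$ values of $n$, each contributing an error of at most $2R^m/N$. The general case follows by Weierstrass approximation, because $\hat f$ and the two averages in (3) are linear in $f$ and bounded by $\sup|f|$.

By (2) and (3),
$$\frac1{N_j}\operatorname{tr}f\big(J_{[0,N_j-1]}\big)\longrightarrow\int\hat f\,d\mu=\int f\,d\nu_\mu.$$
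So the normalized eigenvalue counting measures converge weakly to $\nu_\mu$. Their distribution functions therefore converge at every $E$ that is not an atom of $\nu_\mu$.

There are no atoms. Indeed, a solution of $Xu=Eu$ is determined by two consecutive values, so the projection $\chi_{\{E\}}(X)$ has rank at most $2$. By invariance of $\mu$,
$$N\,\nu_\mu(\{E\})=\int\sum_{n=0}^{N-1}\langle\delta_n,\chi_{\{E\}}(X)\delta_n\rangle\,d\mu(X)\le2$$
for every $N$. This proves (a).

### Step 2. Determinants, and proof of (b)

Put $P_I(z)=\det(z-X_I)$, with $P_\emptyset=1$. Then
$$
T_N(z,X)=\frac1{a_0\cdots a_{N-1}}
\begin{pmatrix}P_{[0,N-1]}&-P_{[1,N-1]}\\ a_{N-1}^2P_{[0,N-2]}&-a_{N-1}^2P_{[1,N-2]}\end{pmatrix}.\tag{4}
$$
For $N=2$ this is a direct multiplication. The induction step is the expansion along the last row,
$$P_{[m,N]}=(z-b_N)P_{[m,N-1]}-a_{N-1}^2P_{[m,N-2]}\qquad(m=0,1).$$

Fix $z\notin\mathbb R$. The function $f(t)=\log|z-t|$ is continuous on $[-R,R]$, and $\log|P_I(z)|=\operatorname{tr}f(X_I)$. Apply (3) to each of the four entries in (4). The norm of $T_N$ lies between the largest modulus of an entry and twice that number. Hence, with the continuous function $g(X)=\hat f(X)-\log a_0$,
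$$
L_N(z,X)=\frac1N\sum_{n=0}^{N-1}g(X^{(n)})+o(1)\qquad\text{uniformly in }X\in\mathcal J.\tag{5}
$$
Evaluating (5) at $X=J$ and using (2) gives $L_{N_j}(z,J)\to\int g\,d\mu$. Integrating (5) against $\mu$ gives $\gamma(z)=\int g\,d\mu$. This proves (b).

### Step 3. Real zeros, and proof of (c) almost everywhere

For $\varepsilon>0$ and $x\in\mathbb R$ put
$$h_\varepsilon(x)=\log\frac{|x+i\varepsilon|}{|x|}=\frac12\log\Big(1+\frac{\varepsilon^2}{x^2}\Big),\qquad h_\varepsilon(0)=+\infty.$$
This function is positive, decreasing in $|x|$ and increasing in $\varepsilon$, and $\int_{\mathbb R}h_\varepsilon(x)\,dx=\pi\varepsilon$.

Let $Z_N(X)$ list the zeros of all four entries of $T_N(\cdot,X)$, with multiplicity. By (4) the list has at most $4N$ members. They are real, because they are eigenvalues of real symmetric matrices.

Replacing a real $E$ by $E+i\varepsilon$ multiplies the modulus of a linear factor $E-t$ by $e^{h_\varepsilon(E-t)}$. So it multiplies the modulus of each entry by a number between $1$ and $\exp\sum_{t\in Z_N(X)}h_\varepsilon(E-t)$. The same is then true of the Hilbert–Schmidt norm, and we obtain
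$$
\boxed{\;0\le L_N(E+i\varepsilon,X)-L_N(E,X)\le\frac1N\sum_{t\in Z_N(X)}h_\varepsilon(E-t).\;}\tag{6}
$$
If $E\in Z_N(X)$, the left inequality holds by continuity and the right one is trivial.

By (1), the left inequality in (6), and the continuity of $L_N$,
$$
\inf_{\varepsilon>0}\gamma(E+i\varepsilon)
=\inf_N\,\inf_{\varepsilon>0}\int L_N(E+i\varepsilon,X)\,d\mu
=\inf_N\int L_N(E,X)\,d\mu=\gamma(E).\tag{7}
$$
The left inequality in (6) and part (b) also give $\overline L(E)\le\gamma(E+i\varepsilon)$ for every $\varepsilon>0$. So by (7), the Borel function
$$D(E):=\gamma(E)-\overline L(E)$$
is nonnegative on $\mathbb R$. This is the first assertion of (c).

In the other direction, (7), part (b) and the right inequality in (6) give
$$
D(E)\le\lim_jL_{N_j}(E+i\varepsilon,J)-\limsup_jL_{N_j}(E,J)
\le\liminf_j\frac1{N_j}\sum_{t\in Z_{N_j}(J)}h_\varepsilon(E-t).
$$
By Fatou's lemma, for every positive Borel measure $\tau$ on $\mathbb R$ and every $\varepsilon>0$,
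$$
\int D\,d\tau\le4\sup_{t\in\mathbb R}\int h_\varepsilon(E-t)\,d\tau(E).\tag{8}
$$
For Lebesgue measure the right side is $4\pi\varepsilon$. Letting $\varepsilon\downarrow0$ shows that $D=0$ almost everywhere.

### Step 4. Proof of (c) quasi-everywhere

Let $\sigma$ be a compactly supported probability measure on $\mathbb R$ of finite energy. It suffices to show that $\int D\,d\sigma=0$, since then $\sigma$ cannot be carried by $\{D>0\}$. Fix $\eta>0$ and put
$$U_\varepsilon(x)=\int h_{2\varepsilon}(E-x)\,d\sigma(E),\qquad K_\varepsilon=\{x\in\mathbb R:U_\varepsilon(x)\le\eta\}.$$
The set $K_\varepsilon$ is closed by Fatou's lemma. It is nonempty because $U_\varepsilon$ vanishes at infinity.

On bounded sets, $h_2(x)\le\log(1/|x|)+\text{const}$. Finite energy therefore implies $U_1(x)<\infty$ for $\sigma$-almost every $x$. At each such $x$, dominated convergence gives $U_\varepsilon(x)\downarrow0$ as $\varepsilon\downarrow0$. So the sets $K_\varepsilon$ increase to a set of full $\sigma$-measure.

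Given $t\in\mathbb R$, let $x$ be a point of $K_\varepsilon$ nearest to $t$. For every $E\in K_\varepsilon$,
$$|E-x|\le|E-t|+|t-x|\le2|E-t|,$$
and so $h_\varepsilon(E-t)\le h_{2\varepsilon}(E-x)$. Hence
$$\int_{K_\varepsilon}h_\varepsilon(E-t)\,d\sigma(E)\le U_\varepsilon(x)\le\eta.$$
Now (8), with $\tau$ the restriction of $\sigma$ to $K_\varepsilon$, gives $\int_{K_\varepsilon}D\,d\sigma\le4\eta$. Let $\varepsilon\downarrow0$ and then $\eta\downarrow0$. We get $\int D\,d\sigma=0$, which completes the proof. $\qquad\blacksquare$

## 4. Two remarks

Neither remark is needed for the proof.

**The Thouless formula follows.** Equations (5) and (7) do not involve $J$, and (7) holds with $\gamma=\gamma_\mu$ for any invariant $\mu$. Integrating (5) gives
$$\gamma_\mu(z)=\int\log|z-t|\,d\nu_\mu(t)-\int\log a_0\,d\mu\qquad(z\notin\mathbb R).$$
Put $z=E+i\varepsilon$ and take the infimum over $\varepsilon>0$, using (7) on the left and monotone convergence on the right. This gives (T) at every real energy.

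**The exceptional set in (c) can be nonempty.** Take $C_0=2$ and $b_n\equiv0$. Put $a_n=1$ for $n<0$, and
$$\log a_n=(-1)^{n+\lfloor\sqrt n\rfloor}\log2\qquad(n\ge0).$$
The values $2$ and $\frac12$ alternate, except at the squares. So (2) holds with $N_j=j$, and $\mu$ is the ergodic measure on the two translates of the periodic sequence $\dots,2,\frac12,2,\frac12,\dots$

At $z=0$ the matrices $M_n$ are antidiagonal. The two nonzero entries of $T_N$ then have moduli $e^{\pm s_N}$, where $s_N=\sum_{n=0}^{N-1}(-1)^n\log a_n$. For the periodic sequences, $|s_N|=N\log2$. For $J$,
$$s_N=(\log 2)\sum_{n=0}^{N-1}(-1)^{\lfloor\sqrt n\rfloor}=O(\sqrt N).$$
Thus $\overline L(0)=0<\log2=\gamma(0)$.
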